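\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Ni}{\mathcal{N}}
\newcommand{\Oi}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\step}[1]{\medskip\noindent\textbf{\underline{Step #1}:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Stability of Type II Blowup\\ for the Keller--Segel System in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider radial solutions of the parabolic--elliptic Keller--Segel system on $\R^d$, $d\ge 11$. Hou, Qin, Song and Wang proved that for each integer $l\ge2$ there is a type~II blowup regime, stable in codimension $l-1$, in which the mass variable concentrates the steady state $Q$:
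\[
u(t,r)=\frac1{\lam^2(t)}(Q+\eps)\Big(t,\frac r{\lam(t)}\Big),\qquad \lam(t)\sim c\,(T-t)^{l/\gamma},\qquad \eps\to0 .
\]
We give a short proof of their theorem. When measured from the singular steady state, the solution obeys a heat equation with a quadratic term that is absorbing wherever the solution lies below that state. One Gaussian $L^2$ inequality, three explicit barriers and Brouwer's theorem then suffice. Perturbations of the data need only be small in a weighted supremum norm, the remainder converges in all sufficiently high Sobolev norms, and the initial density can be taken nonnegative and compactly supported.
\end{abstract}

\section{Introduction}

\subsection{Problem setup}
Let $d\ge11$. The parabolic--elliptic Keller--Segel system for a density $\rho$ on $\R^d$ is
\begin{equation}\label{eq:KS}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\nabla\Phi),\qquad -\Delta\Phi=\rho .
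\end{equation}
A radial density is encoded by its mass variable $u=r^{-d}\int_0^r\rho(t,r')\,r'^{\,d-1}dr'$, through $\rho=du+ru_r$. The system becomes
\begin{equation}\label{eq:u}
u_t=u_{rr}+\frac{d+1}{r}u_r+u(ru_r+du),
\end{equation}
which we read as an equation for a radial function of $x\in\R^{d+2}$. Its steady states include the singular one $2r^{-2}$ and the family $Q_\lam(r)=\lam^{-2}Q(r/\lam)$, where $Q$ is the smooth steady state with $Q(0)=1$. Blowup at time $T$ is of type~II if $(T-t)\|u(t)\|_{L^\infty}$ is unbounded, and of type~I otherwise.

\subsection{Background and related work}

\paragraph{Blowup for the Keller--Segel system.}
In the plane, type~II concentration of a steady state was found in \cite{HV96} and shown to be stable in \cite{RS,CGMN22}. For $3\le d\le9$, radially nonincreasing densities of finite mass can only blow up in the type~I manner \cite{MS11}; see \cite{CS} for their asymptotics. For $d\ge11$, Senba \cite{Senba} and Mizoguchi--Senba \cite{MS07} constructed radial type~II solutions, with a countable family of rates. Hou, Qin, Song and Wang \cite{HQSW} then obtained the precise asymptotic law of the scale, Sobolev convergence to $Q$, and stability in finite codimension. This is the theorem that we reprove.

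\paragraph{Type II blowup in supercritical equations.}
There are two established methods. The first, due to Herrero and Vel\'azquez \cite{HV94} (see also \cite{Miz}), linearizes at the singular steady state in self-similar variables. It follows one Laguerre mode by pointwise semigroup estimates in several regions, treats the core with barriers, and removes the unstable modes topologically. Geometric versions appear in \cite{Vel,GS,BS,Sto}. The second \cite{MRR,GIN}, used in \cite{HQSW}, expands around $Q$ to high order, modulates the parameters of the expansion, and controls the remainder by a hierarchy of coercive energies.

Our argument descends from the first method. From it we take the Laguerre modes, the use of steady states as barriers, and the topological selection, which goes back to Wa\.zewski \cite{Waz}. The splitting of a Gaussian $L^2$ space into unstable, neutral and stable parts is as in Filippas--Kohn \cite{FK}. Treating the blowup time as a shooting parameter is as in Merle--Zaag \cite{MZ}. What we add is the observation that the sign in \eqref{eq:sign} below closes a plain $L^2$ estimate. As a result the core needs no description until blowup has been established, and the pointwise semigroup estimates are not needed.

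\subsection{Main result}
Let $X$ be the Banach space of radial functions $u$ for which $\langle r\rangle^2u$ is bounded and uniformly continuous, with $\|u\|_X=\sup\langle r\rangle^2|u|$. Put
\[
\gamma=\tfrac12\Big(d-2-\sqrt{(d-2)(d-10)}\Big),\qquad m=\lfloor d/2\rfloor-1 .
\]
We call $u_0$ \emph{regular} if it is smooth on $\R^{d+2}$ and $\langle x\rangle^{2+k}\nabla^ku_0$ is bounded for $0\le k\le m$.

\begin{theorem}[Stable type II blowup]\label{thm:main}
Let $d\ge11$ and $l\ge2$ be integers. There are a set $\Oi\subset X$ with nonempty interior and $l-1$ linearly independent functions $\psi_0,\dots,\psi_{l-2}\in C_c^\infty(1,2)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\bar u_0\in\Oi$ there are $\xi_0,\dots,\xi_{l-2}\in\R$ such that the solution of \eqref{eq:u} with datum $u_0=\bar u_0+\sum_j\xi_j\psi_j$ blows up at a finite time $T$, and
\[
u(t,r)=\frac1{\lam^2(t)}\Big[Q\Big(\frac r{\lam(t)}\Big)+\eps\Big(t,\frac r{\lam(t)}\Big)\Big],\qquad
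\lam(t)=c(u_0)(T-t)^{l/\gamma},\quad c(u_0)>0,
\]
with a remainder $\eps$ that satisfies (ii) and (iii).
\item[(ii)] $\|\eps(t)\|_{L^\infty}\to0$ as $t\to T$. In particular the blowup is of type~II.
\item[(iii)] If $\bar u_0$ is regular, then $u$ is smooth on $[0,T)$, and $\|\nabla^\sigma\eps(t)\|_{L^2(\R^d)}\to0$ as $t\to T$ for every real $\sigma\ge m$.
\item[(iv)] The interior of $\Oi$ contains regular data. Moreover $\Oi$ contains a regular datum for which the solution in (i) has $\rho(0)\in C_c^\infty(\R^d)$ and $\rho\ge0$ on $[0,T)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{HQSW} and its supplement on nonnegative densities. Stability in codimension $l-1$ has the same meaning as there: for any small perturbation, $l-1$ coordinates of the datum can be adjusted so that the regime persists. Neither paper claims that the adjustment is unique. Since $m<d/2+2$, part (iii) gives the Sobolev range $[d/2+2,\mathfrak s]$ of \cite{HQSW} for every $\mathfrak s$. We use no result of \cite{HQSW}. The external tools are Laguerre polynomials, Brouwer's theorem, and the textbook parabolic facts (P1)--(P4) of Appendix~\ref{app:parabolic}.
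\end{remark}

\subsection{Notations}
Let $\Gamma=d-2-\gamma$, so that $\gamma$ and $\Gamma$ are the roots of $x^2-(d-2)x+2(d-2)$. Set $N=2+\Gamma-\gamma$ and $\beta=l-\gamma/2$. Then
\[
2<\gamma\le3,\qquad \Gamma\ge6,\qquad N\ge5,\qquad \beta\ge\tfrac12,\qquad \gamma\Gamma=2(d-2).
\]
In any radial variable, here called $z$, we write
\[
\Delta_N=\partial_{zz}+\frac{N-1}z\partial_z,\qquad D=z\partial_z+\Gamma,\qquad
[f]=\sup_{z>0}\frac{|f(z)|}{z^{-1}+z^{2l+1}} .
\]
The norm and inner product of $L^2(d\nu)$, where $d\nu=z^{N-1}e^{-z^2/4}dz$, are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Note that $\|f\|\le C[f]$. The function $\chi:[0,\infty)\to[0,1]$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Constants $C$ depend only on $d$ and $l$ unless we say otherwise.

\subsection{Strategy of the proof}
\noindent\textbf{Step 1: Reduction to a heat equation.}
The function $w=r^\gamma(2-r^2u)$ solves the radial heat equation in dimension $N$, up to a quadratic term. In this variable $Q_\lam$ is asymptotically constant, of height proportional to $\lam^\gamma$. We look for $w$ close to a heat polynomial whose value at the origin is a small multiple of $(T-t)^l$. This dictates $\lam^\gamma\sim(T-t)^l$.

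\smallskip\noindent\textbf{Step 2: Bootstrap.}
Closeness in $L^2(d\nu)$ gives pointwise control on a parabolic annulus. Inside the annulus, comparison with a fixed $Q_\lam$ yields $0\le u\le 2r^{-2}$ and excludes early blowup. Outside, an elementary barrier keeps $r^2u$ below $2$ plus a small constant.

\smallskip\noindent\textbf{Step 3: Energy estimate.}
In the core the quadratic term is not small, but it has the good sign, and its low modes decay exponentially. This controls the neutral and stable modes.

\smallskip\noindent\textbf{Step 4: Topological closure and asymptotics.}
The $l$ unstable modes are removed using $\xi_0,\dots,\xi_{l-2}$ and $T$. A last barrier identifies the profile in the core. Sobolev convergence then follows from scale-invariant interior estimates and dominated convergence.

\section{Construction of the blowup profile}\label{sec:profile}

\subsection{Structure of the linearized operator}
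To any $u$ we associate
\[
v=2-r^2u,\qquad w=r^\gamma v .
\]
Equation \eqref{eq:u} is equivalent, for $r>0$, to
\begin{equation}\label{eq:v}
r^2v_t=r^2v_{rr}+(d-1-v)\,rv_r+(d-2)\,v(2-v).
\end{equation}
When we substitute $v=r^{-\gamma}w$, the linear potential cancels because $\gamma^2-(d-2)\gamma+2(d-2)=0$. We are left with
\begin{equation}\label{eq:w}
w_t=\Delta_Nw-\frac v{r^2}\,Dw .
\end{equation}

\begin{lemma}[The steady state]\label{lem:Q}
The steady state $Q$ is global, with $0<Q\le1$ and $dQ+yQ'>0$. For $y>0$, the functions $V=2-y^2Q$ and $W=y^\gamma V$ satisfy
\[
0<V<2,\qquad 0<yW'<\gamma W,\qquad \alpha:=\lim_{y\to\infty}W(y)\in(0,\infty).
\]
\end{lemma}

The proof is in Appendix~\ref{app:Q}. By the lemma, $V$ decreases to $0$, so $Q_\lam$ increases to $2r^{-2}$ as $\lam\downarrow0$. The $w$-variable of $Q_\lam$ is
\[
W_\lam(r)=\lam^\gamma W(r/\lam)\le\alpha\lam^\gamma .
\]

In self-similar variables, $-\Delta_N$ turns into $\Li=-\Delta_N+\frac z2\partial_z$, which is symmetric in $L^2(d\nu)$. Let $\phi_j(z)$ be the Laguerre polynomial $L_j^{(N/2-1)}(z^2/4)$, normalized by $\phi_j(0)=1$. By \cite[\S5.1 and \S5.7]{Sze}, the functions $e_j=\phi_j/\|\phi_j\|$, $j\ge0$, form an orthonormal basis of $L^2(d\nu)$, and
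\begin{equation}\label{eq:laguerre}
\Li\phi_j=j\phi_j,\qquad \tfrac z2\phi_l'-l\phi_l=-l\phi_{l-1},\qquad \phi_l=1-\tfrac l{2N}z^2+O(z^4)\ \text{ as }z\to0.
\end{equation}

\subsection{Construction of the initial data}
Fix $z_0\in(0,\frac12]$ such that $\phi_l\ge\frac12$ and $\phi_l'\le0$ on $[0,2z_0]$, and set
\begin{equation}\label{eq:constants}
R=\sqrt{8d},\qquad C_0=\frac{2(d-2)}{3z_0^2}+\frac16,\qquad \delta=\frac1{8C_0}<\frac14,\qquad \theta=\frac1{12}.
\end{equation}
There are two small parameters. First $\eta>0$ is chosen small in terms of $d$ and $l$. Then an amplitude $a>0$ is chosen small in terms of $\eta$; in particular $a^\theta\le\eta^2$.

\begin{definition}[Initial data]\label{def:data}
$\Oi$ is the set of $\bar u_0\in X$ whose associated functions $\bar v_0,\bar w_0$ satisfy
\[
-\delta\le\bar v_0\le2\ \text{ on }[0,\infty),\qquad \bar v_0>0\ \text{ on }[0,2z_0],\qquad [\bar w_0/a-\phi_l]\le\eta^2 .
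\]
\end{definition}

\begin{lemma}[Examples of data]\label{lem:data}
The interior of $\Oi$ contains a regular function $u_*$. Moreover $\Oi$ contains a regular function $u_{**}$ whose density is nonnegative, compactly supported, and satisfies $r^2\rho\ge1$ on $[1,2]$.
\end{lemma}

\begin{proof}
Let $A\ge2$, $p(r)=\chi(r/A)\phi_l(r)$, and define $\lam_*$ by $\alpha\lam_*^\gamma=a$. Set
\[
u_*=pQ_{\lam_*}+\frac{2(1-p)}{r^2},\qquad\text{so that}\qquad v_*=p\,V(r/\lam_*),\qquad \frac{w_*}a=p\,\frac{W(r/\lam_*)}\alpha .
\]
Near the origin $p$ is an even polynomial with $p(0)=1$, and $u_*=2r^{-2}$ for $r\ge2A$. Hence $u_*$ is regular.

We have $|w_*/a-\phi_l|\le|\phi_l|\le C\langle r\rangle^{2l}$ everywhere, and $w_*/a\to\phi_l$ uniformly on $[1/A,A]$ as $a\to0$. Taking $A$ large and then $a$ small gives $[w_*/a-\phi_l]\le\eta^2/2$. On $[0,2z_0]$ we have $\frac12\le p\le1$, so $v_*>0$ and $u_*>0$. For $r\ge2z_0$, Lemma~\ref{lem:Q} gives
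\begin{equation}\label{eq:vstar}
|v_*|+|rv_*'|\le C(A)\,a\le\delta/2 .
\end{equation}
In particular $\inf\langle r\rangle^2u_*>0$. Adding $g\in X$ to $u_*$ changes $v_*$ by at most $\|g\|_X$, and changes $w_*/a$ by at most $\|g\|_X/a$ in the norm $[\,\cdot\,]$. Thus $u_*$ is an interior point of $\Oi$.

The density $\rho_*$ of $u_*$ satisfies
\[
r^2\rho_*=(d-2)(2-v_*)-rv_*'=p\,r^2\big(dQ_{\lam_*}+rQ_{\lam_*}'\big)+2(d-2)(1-p)-rp'\,V(r/\lam_*).
\]
On $[0,2z_0]$ the last three terms are nonnegative. For $r\ge2z_0$, \eqref{eq:vstar} gives $r^2\rho_*\ge1$. Let $u_{**}$ be the mass variable of $\chi(r/A')\rho_*$, with $A'\ge2A$. Then $0\le u_{**}\le u_*$, with equality for $r\le A'$, and $u_{**}$ is a multiple of $r^{-d}$ for large $r$. Since $|w_{**}-w_*|\le2r^\gamma$, we get $[(w_{**}-w_*)/a]\le2A'^{\,\gamma-2l-1}/a$. This is at most $\eta^2/2$ for large $A'$, and then $u_{**}\in\Oi$.
\end{proof}

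\section{The bootstrap argument}\label{sec:bootstrap}

\subsection{Setup of the equation}
The polynomials $e_0,\dots,e_{l-1}$ are linearly independent on $(1,2)$. We can therefore fix $h_0,\dots,h_{l-2}\in C_c^\infty(1,2)$ with $\langle h_j,e_k\rangle=\delta_{jk}$ for $0\le k\le l-1$. Put $\psi_j=-a\,r^{-2-\gamma}h_j$.

From now on $\bar u_0\in\Oi$ is fixed. To each $\xi=(\xi_0,\dots,\xi_{l-1})$ with $|\xi|\le2\eta$ we attach a datum and a trial blowup time:
\[
u_0=\bar u_0+\sum_{j=0}^{l-2}\xi_j\psi_j,\qquad T=1-\frac{\xi_{l-1}}{l\|\phi_{l-1}\|}\in[\tfrac12,2].
\]
Let $u$ be the solution given by (P1). For $t<T$, as long as $u$ exists, define $\omega$ by
\[
w(t,r)=a\tau^l\,\omega(s,z),\qquad \tau=T-t,\qquad z=\frac r{\sqrt\tau},\qquad s=\log\frac T\tau\ge0 .
\]
Then \eqref{eq:w} reads
\begin{equation}\label{eq:omega}
\omega_s=(l-\Li)\omega-\Ni,\qquad \Ni=\frac v{z^2}D\omega,\qquad v=\mu z^{-\gamma}\omega,
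\end{equation}
where $\mu=a\tau^\beta$. Our choice of $a$ gives
\begin{equation}\label{eq:mu}
\mu\le Cae^{-\beta s},\qquad \mu^\theta\le C\eta^2e^{-\theta\beta s}.
\end{equation}
We decompose
\[
\omega=\sum_{j=0}^lb_je_j+\omega_\perp,\qquad b_j=\langle\omega,e_j\rangle,\qquad b=(b_0,\dots,b_{l-1}).
\]
The vector $b$ collects the unstable modes, and $b_l$ is neutral.

\begin{lemma}[Initial bounds]\label{lem:initial}
At $s=0$ we have $-\delta\le v\le2$ everywhere, $v>0$ for $r\le2z_0$, and
\[
[\omega(0)-\phi_l]\le C\eta,\qquad |b(0)-\xi|\le C\eta^2 .
\]
\end{lemma}

\begin{proof}
We have $w(0,\cdot)=af$ with $f=\bar w_0/a+\sum_{j\le l-2}\xi_jh_j$. The correction is supported in $(1,2)$, where $|v|=ar^{-\gamma}|f|\le Ca\le\delta$. This proves the claims on $v$. Next, $\omega(0,z)=T^{-l}f(\sqrt Tz)$ and $|T-1|\le C\eta$. By \eqref{eq:laguerre}, the derivative of $T^{-l}\phi_l(\sqrt Tz)$ at $T=1$ is $-l\phi_{l-1}$. Dilations by bounded factors are bounded for $[\,\cdot\,]$, so Taylor's formula in $T$ yields
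\[
\Big[\omega(0)-\phi_l-\xi_{l-1}e_{l-1}-\sum_{j\le l-2}\xi_jh_j\Big]\le C\eta^2 .
\]
Both estimates follow.
\end{proof}

\subsection{Bootstrap argument}
Since $u_0\ge0$, the comparison principle (P2) gives $u\ge0$, that is, $v\le2$.

\begin{definition}[Bootstrap assumption]
The bootstrap assumption holds on $[0,s_1]$ if the solution exists there and
\begin{equation}\label{eq:boot}
v\ge-1,\qquad \|\omega-\phi_l\|\le\sqrt\eta .
\end{equation}
\end{definition}

We assume \eqref{eq:boot} in the rest of this section and in Section~\ref{sec:energy}. Thus $|v|\le2$ and $\|\omega\|\le C$. No constant will depend on $s_1$.

\begin{lemma}[Bounds on annuli]\label{lem:annulus}
For every compact interval $J\subset(0,\infty)$ and every $c\in[\frac12,2]$,
\[
\sup_J|\omega(s)-c\phi_l|\le C_J\Big(\sup_{(s-1)_+\le s'\le s}\|\omega(s')-c\phi_l\|+\mu(s)+\mathbf 1_{s\le1}\,[\omega(0)-c\phi_l]\Big).
\]
\end{lemma}

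\begin{proof}
By \eqref{eq:omega}, $g=\omega-c\phi_l$ solves
\[
g_s=(l-\Li)g-\frac v{z^2}Dg-c\mu z^{-\gamma-2}(D\phi_l)(g+c\phi_l).
\]
On a neighborhood of $J$, this is a linear equation for $g$ with bounded coefficients and a source of size $O(\mu)$. Apply (P3).
\end{proof}

\begin{proposition}[Pointwise bounds]\label{prop:pointwise}
On $[0,s_1]$ we have
\begin{equation}\label{eq:vsign}
v\ge0\quad\text{for }z\le z_0,\qquad v\ge-2\delta\quad\text{for all }z.
\end{equation}
Moreover, with a constant $K_0$ that may depend on $u_0$, $T$ and $a$,
\begin{equation}\label{eq:ubound}
0\le u\le K_0\,(r+\tau^{l/\gamma})^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
\step{1} The annulus. Lemmas~\ref{lem:initial} and \ref{lem:annulus} give $|\omega-\phi_l|\le C\sqrt\eta\le\frac14$ on $[z_0,R]$. Hence
\begin{equation}\label{eq:annulus}
w\ge\tfrac14a\tau^l\quad\text{at }z=z_0,\qquad |v|\le Ca\le\delta\quad\text{for }z_0\le z\le R .
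\end{equation}

\step{2} The core. We have $r^2u_0<2$ on $[0,2z_0]$, and $Q_\lam\uparrow2r^{-2}$ as $\lam\downarrow0$. By compactness there is $\lam_0>0$ such that $u_0\le Q_\lam$ on $[0,2z_0]$ for all $\lam\le\lam_0$. Fix $c_0>0$ with $c_0T^{l/\gamma}\le\lam_0$ and $\alpha c_0^\gamma\le a/4$.

Given a time $t_1$ in the bootstrap interval, consider the constant scale $\lam=c_0(T-t_1)^{l/\gamma}$. For $t\le t_1$ and $z=z_0$, \eqref{eq:annulus} gives $w\ge\alpha\lam^\gamma\ge W_\lam$, that is, $u\le Q_\lam$. By (P2), $u\le Q_\lam$ on $\{z\le z_0,\ t\le t_1\}$. As $t_1$ is arbitrary,
\[
u\le\min\big(2r^{-2},\,c_0^{-2}\tau^{-2l/\gamma}\big)\qquad\text{for }z\le z_0 .
\]
This proves \eqref{eq:vsign} and \eqref{eq:ubound} in the core.

\step{3} The exterior. For $z\ge R$ let $\underline v=-\delta(2-R^2\tau/r^2)$. Then
\[
-2\delta\le\underline v\le-\delta,\qquad \underline v_{rr}\ge0,\qquad -2\delta\le r\underline v_r\le0 .
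\]
So the right side of \eqref{eq:v}, evaluated at $\underline v$, is at least $-2d\delta-6d\delta=-\delta R^2=r^2\underline v_t$. Thus $(2-\underline v)r^{-2}$ is a supersolution of \eqref{eq:u}. At $s=0$ and at $z=R$ we have $v\ge-\delta\ge\underline v$. Hence (P2) gives $v\ge-2\delta$ for $z\ge R$, which completes \eqref{eq:vsign}. Finally, for $z\ge z_0$ we have $u\le3r^{-2}$ and $\tau^{l/\gamma}\le Cr$, which completes \eqref{eq:ubound}.
\end{proof}

\subsection{Modulation equations}
For $s>0$ the derivatives of $u$ are bounded, locally uniformly in time (Lemma~\ref{lem:derivatives} with $n=0$). Therefore $\partial_z^k\omega=O(z^{\gamma-k})$ at the origin for $k\le2$, and $\omega$ and its derivatives grow at most polynomially. This justifies the differentiations and integrations by parts below. In particular, since $N-2-\gamma=\Gamma-2\gamma$,
\begin{equation}\label{eq:ibp}
\int z^{-\gamma-2}\,zg_z\,d\nu=\int z^{-\gamma-2}\Big(2\gamma-\Gamma+\frac{z^2}2\Big)g\,d\nu\qquad\text{for }g=\omega^2e_j\text{ and }g=\omega^3 .
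\end{equation}

\begin{lemma}[Control of the low modes]\label{lem:modes}
For $0\le j\le l$,
\begin{equation}\label{eq:modes}
|b_j'-(l-j)b_j|=|\langle\Ni,e_j\rangle|\le C\mu^\theta .
\end{equation}
\end{lemma}

\begin{proof}
The equality is the projection of \eqref{eq:omega} on $e_j$. Writing $\Ni=\mu z^{-\gamma-2}\big(\frac z2(\omega^2)_z+\Gamma\omega^2\big)$ and using \eqref{eq:ibp}, we find
\[
\langle\Ni,e_j\rangle=\int\frac{v\omega}{z^2}\Big\{\Big(\gamma+\frac\Gamma2+\frac{z^2}4\Big)e_j-\frac z2e_j'\Big\}d\nu .
\]
Since $|v|\le2$, we have $|v|\le2|v|^\theta=2\mu^\theta z^{-\theta\gamma}|\omega|^\theta$. H\"older's inequality then gives
\[
|\langle\Ni,e_j\rangle|\le C\mu^\theta\|\omega\|^{1+\theta}\,\big\|z^{-2-\theta\gamma}\langle z\rangle^{2l+2}\big\|_{L^{2/(1-\theta)}(d\nu)} .
\]
The last norm is finite, because $\frac2{1-\theta}(2+\theta\gamma)\le\frac{54}{11}<5\le N$.
\end{proof}

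\section{Energy control}\label{sec:energy}

\begin{proposition}[Decay of the stable part]\label{prop:energy}
Under the bootstrap assumption,
\begin{equation}\label{eq:energy}
\frac d{ds}\|\omega_\perp\|^2\le-\|\omega_\perp\|^2+C\mu^\theta .
\end{equation}
\end{proposition}

\begin{proof}
\step{1} The sign of the nonlinearity. We have $\Ni\omega=\mu z^{-\gamma-2}\big(\frac z3(\omega^3)_z+\Gamma\omega^3\big)$, so \eqref{eq:ibp} gives
\begin{equation}\label{eq:sign}
\langle\Ni,\omega\rangle=\int\Big(\frac{2(d-2)}{3z^2}+\frac16\Big)\,v\,\omega^2\,d\nu .
\end{equation}
By \eqref{eq:vsign}, the core $z\le z_0$ makes a nonnegative contribution. Elsewhere we use $v\ge-2\delta$ and $\omega^2\le2\omega_\perp^2+C\langle z\rangle^{4l}$. Recalling that $4C_0\delta=\frac12$, we obtain
\[
-\langle\Ni,\omega\rangle\le4C_0\delta\|\omega_\perp\|^2+C\int_{z\ge z_0}\mu z^{-\gamma}|\omega|\,\langle z\rangle^{4l}d\nu\le\tfrac12\|\omega_\perp\|^2+C\mu .
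\]

\step{2} Conclusion. Pairing \eqref{eq:omega} with $\omega_\perp$ gives
\[
\frac12\frac d{ds}\|\omega_\perp\|^2=\langle(l-\Li)\omega_\perp,\omega_\perp\rangle-\langle\Ni,\omega\rangle+\sum_{j=0}^lb_j\langle\Ni,e_j\rangle .
\]
The first term is at most $-\|\omega_\perp\|^2$, because $\omega_\perp$ has only modes $j\ge l+1$. The second is bounded in Step~1, and the third is $O(\mu^\theta)$ by Lemma~\ref{lem:modes}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Let $S=S(\xi)$ be the supremum of the $s_1$ such that the solution exists and satisfies $|b|\le3\eta$ on $[0,s_1]$. By Lemma~\ref{lem:initial}, $|b(0)|<3\eta$, so $S>0$.

\begin{proposition}[Reduction to the unstable modes]\label{prop:reduce}
For $|\xi|\le2\eta$ the following hold.
\begin{enumerate}
\item[(i)] On $[0,S)$ the bootstrap assumption is satisfied, and $\|\omega-\phi_l\|\le C\eta$.
\item[(ii)] If $S<\infty$, then the solution extends beyond $S$, and $|b(S)|=3\eta$.
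\item[(iii)] If $0<s<S$ and $|b(s)|\ge\eta/2$, then $\frac d{ds}|b|^2>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The quantities $\inf v$ and $\|\omega-\phi_l\|$ are continuous in $s$, because $u$ is continuous with values in $X$. Both inequalities in \eqref{eq:boot} are strict at $s=0$. Suppose that they hold on $[0,s_1]\subset[0,S)$. Then $v\ge-\frac12$ there by \eqref{eq:vsign}. Integrating \eqref{eq:modes} for $j=l$ and \eqref{eq:energy}, with the help of \eqref{eq:mu}, gives
\[
|b_l(s)-b_l(0)|\le C\eta^2,\qquad \|\omega_\perp(s)\|^2\le\|\omega_\perp(0)\|^2+C\eta^2 .
\]
Together with Lemma~\ref{lem:initial} and $|b|\le3\eta$, this yields $\|\omega-\phi_l\|\le C\eta<\sqrt\eta$. Both inequalities are thus strictly improved, and (i) follows.

If $S<\infty$, then \eqref{eq:ubound} bounds $\|u\|_X$ on $[0,S)$, so the solution continues by (P1). This gives (ii). Finally, \eqref{eq:modes} implies $\frac12\frac d{ds}|b|^2\ge|b|^2-C\eta^2|b|$, which gives (iii).
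\end{proof}

\begin{proposition}[Existence of a trapped solution]\label{prop:trapped}
There is $\xi$ with $|\xi|\le2\eta$ and $S(\xi)=\infty$.
\end{proposition}

\begin{proof}
Suppose not, and let $s^*(\xi)<S(\xi)$ be the first $s\ge0$ at which $|b(s)|\ge\eta$. Then $|b|<\eta$ on $[0,s^*)$. By Proposition~\ref{prop:reduce}, $|b|>\eta$ on $(s^*,S]$. Since $b$ is jointly continuous in $(s,\xi)$ by (P1), these strict inequalities make $s^*$ continuous. Hence $\Upsilon(\xi)=b(s^*(\xi);\xi)$ is a continuous map on the ball $\{|\xi|\le2\eta\}$ that never vanishes.

If $|\xi|=2\eta$, then Lemma~\ref{lem:initial} gives $s^*=0$ and $\Upsilon(\xi)\cdot\xi>0$. But by Brouwer's theorem $-2\eta\Upsilon/|\Upsilon|$ has a fixed point, at which $|\xi|=2\eta$ and $\Upsilon(\xi)\cdot\xi<0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\xi$ from Proposition~\ref{prop:trapped}. The solution exists on $[0,T)$, and all the estimates above hold for all $s\ge0$.

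\step{1} Convergence at the parabolic scale. For $j<l$ the mode $b_j$ is bounded, so \eqref{eq:modes} forces
\[
|b_j(s)|\le C\int_s^\infty e^{(l-j)(s-s')}\mu^\theta(s')\,ds'\longrightarrow0 .
\]
Also $b_l$ converges by \eqref{eq:modes}, and $\|\omega_\perp\|\to0$ by \eqref{eq:energy}. Thus $\omega(s)\to c_*\phi_l$ in $L^2(d\nu)$, with $c_*=1+O(\eta)\in[\frac12,2]$. By Lemma~\ref{lem:annulus} the convergence is locally uniform on $(0,\infty)$. We define $\lam(t)$ by
\[
\alpha\lam(t)^\gamma=c_*a\,(T-t)^l .
\]
This is the law stated in (i). Note that $\lam/\sqrt\tau\to0$, since $2l>\gamma$.

\step{2} Convergence in the core. Let $\zeta=(w-W_{\lam(t)})/(a\tau^l)$. We subtract from \eqref{eq:w} the stationary equation for $W_\lam$, and use
\[
wDw-W_\lam DW_\lam=wD(w-W_\lam)+(w-W_\lam)DW_\lam .
\]
In the variables $(s,z)$ this gives
\[
\mathcal P\zeta:=\zeta_s+(\Li-l)\zeta+\frac v{z^2}D\zeta+B\zeta=-\frac{\partial_tW_\lam}{a\tau^{l-1}},\qquad B=\tau r^{-\gamma-2}DW_\lam\ge0 .
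\]
With $y=r/\lam$, we have $\partial_tW_\lam=-\frac l{\gamma\tau}\lam^\gamma(\gamma W-yW')$ and $0\le\gamma W-yW'\le\gamma\alpha$. Therefore $|\mathcal P\zeta|\le lc_*\le2l$.

Fix $K>2l$ such that $2|\phi_l(z)-1|<Kz^2$ on $(0,z_0]$. Let $z_1\in(0,z_0]$ be small, and put $\Psi=2-z^2/z_1^2$. On $[0,z_1]$,
\[
1\le\Psi\le2,\qquad D\Psi\ge\Gamma-2>0,\qquad (\Li-l-1)\Psi\ge\frac{2N}{z_1^2}-2l-3\ge\frac1{z_1^2} .
\]
Since $v\ge0$ there, the function $\bar\zeta=(Kz_1^2+Me^{-s})\Psi$ satisfies $\mathcal P\bar\zeta\ge K$ for every $M\ge0$.

At $z=0$ we have $\zeta=0$. At $z=z_1$, Step~1 and $W(\infty)=\alpha$ give $\zeta\to c_*(\phi_l(z_1)-1)$. Hence $|\zeta|<\bar\zeta$ at both endpoints for all $s\ge s_2$, for some $s_2$ independent of $M$. Choose $M$ so that $|\zeta|<\bar\zeta$ on $[0,z_1]$ at $s=s_2$. At a first zero of $\bar\zeta\pm\zeta$, necessarily an interior one, we would have $\mathcal P(\bar\zeta\pm\zeta)\le0$. This contradicts $K>2l$. So $|\zeta|<\bar\zeta$ for all $s\ge s_2$, and
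\[
\limsup_{s\to\infty}\ \sup_{z\le z_1}|\zeta|\le2Kz_1^2 .
\]
For fixed $y>0$, the point $z=\lam y/\sqrt\tau$ tends to $0$. Since $z_1$ is arbitrarily small, we conclude that
\begin{equation}\label{eq:pointwise}
\eps(t,y)=-\frac\alpha{c_*}\,y^{-2-\gamma}\,\zeta\Big(s,\frac{\lam y}{\sqrt\tau}\Big)\longrightarrow0\qquad\text{as }t\to T .
\end{equation}

\step{3} Uniform and Sobolev convergence. Constants may now depend on the solution. Let $U(t,y)=\lam^2u(t,\lam y)=Q+\eps$. By \eqref{eq:ubound}, Lemma~\ref{lem:derivatives} applies with $n=0$, and with $n=m$ if $\bar u_0$ is regular. For $t\ge T/2$ and all $k\ge0$ it gives
\begin{equation}\label{eq:dominate}
|\nabla_y^kU(t,y)|\le C_k\langle y\rangle^{-2-\min(k,n)} .
\end{equation}
By \eqref{eq:pointwise} and the Arzel\`a--Ascoli theorem, $U\to Q$ in $C^k_{\rm loc}$ for every $k$. In particular $Q$, and hence $\eps$, also satisfies \eqref{eq:dominate}. The case $k=0$ upgrades local uniform convergence to $\|\eps\|_{L^\infty}\to0$. Then $u(t,0)\sim\lam^{-2}$, so $u$ blows up at $T$ and $(T-t)u(t,0)\to\infty$. This proves (i) and (ii).

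Now let $n=m$, and restrict the radial function $\eps$ to $\R^d\subset\R^{d+2}$. Since $2(m+2)>d$, the function $\langle y\rangle^{-2-m}$ is in $L^2(\R^d)$. Dominated convergence gives $\|\nabla^k\eps\|_{L^2(\R^d)}\to0$ for every integer $k\ge m$. Interpolation between consecutive integers gives (iii).

\step{4} The density. The first claim of (iv) is in Lemma~\ref{lem:data}. For the second take $\bar u_0=u_{**}$. The correction $\sum_j\xi_j\psi_j$ changes the density only on $(1,2)$, and by at most $Ca$. So $\rho(0)$ is nonnegative and belongs to $C_c^\infty$. By Lemma~\ref{lem:derivatives}, $\rho$ and $ru$ are bounded on $[0,T']$ for each $T'<T$. On $\R^d$ we have $\rho_t-\Delta\rho-ru\rho_r=\rho^2\ge0$, so the maximum principle gives $\rho\ge0$.
\end{proof}

\appendix

\section{Existence of the steady state}\label{app:Q}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
In terms of $P=dQ+yQ'$, the stationary equation is $P'=-yQP$. With $Q(0)=1$, it is equivalent to
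\[
P(y)=d\exp\Big(-\int_0^yy'Q(y')\,dy'\Big),\qquad Q(y)=y^{-d}\int_0^yP(y')\,y'^{\,d-1}dy' .
\]
A contraction gives a unique local solution, which is smooth by elliptic regularity. The two formulas show successively that $P>0$, $Q>0$, $P\le d$ and $Q\le1$. Hence the solution is global, and $V<2$ for $y>0$.

Near the origin, $W>0$ and $\kappa:=yW'/W=\gamma-y^2+O(y^4)$. As long as $W>0$, the stationary form of \eqref{eq:w} reads
\begin{equation}\label{eq:riccati}
y\kappa'=V(\kappa+\Gamma)-\kappa(\kappa+\Gamma-\gamma).
\end{equation}
The right side equals $\Gamma V>0$ at $\kappa=0$, and $(d-2)(V-2)<0$ at $\kappa=\gamma$. So $0<\kappa<\gamma$ persists. In particular $W$ increases and remains positive, while $V$ decreases.

Since $V(1)<2$, we can choose $\kappa_1\in(\kappa(1),\gamma)$ with $V(1)(\kappa_1+\Gamma)<\kappa_1(\kappa_1+\Gamma-\gamma)$. Then \eqref{eq:riccati} gives $\kappa<\kappa_1$ for $y\ge1$, and hence $V\le2y^{\kappa_1-\gamma}$ there. Finally, \eqref{eq:riccati} implies $y\kappa'+(\Gamma-\gamma)\kappa\le(d-2)V$. Integrating against $dy/y$ shows that $\int_1^\infty\kappa\,dy/y<\infty$. This means that $W$ is bounded.
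\end{proof}

\section{Parabolic estimates}\label{app:parabolic}
We record four standard facts; see \cite{LSU,Lie}.

\medskip\noindent\textbf{(P1) Local flow.}
Each $u_0\in X$ generates a unique maximal solution $u\in C([0,T_{\max});X)$ of \eqref{eq:u}. It depends continuously on $u_0$ on compact time intervals, and it continues as long as $\|u\|_X$ stays bounded. It is smooth for $t>0$, and up to $t=0$ if $u_0$ is smooth.

Indeed, on $\R^{d+2}$ the equation is $u_t=\Delta u+\frac12\nabla\cdot(xu^2)+\frac{d-2}2u^2$. The heat semigroup is strongly continuous on $X$. For $t\le1$ we have $\|\nabla e^{t\Delta}f\|_X\le Ct^{-1/2}\|f\|_X$, also for nonradial $f$, and $\|xu_1u_2\|_X\le\|u_1\|_X\|u_2\|_X$. Thus Duhamel's formula is a contraction for a time depending only on $\|u_0\|_X$. Smoothness follows from local parabolic regularity.

\medskip\noindent\textbf{(P2) Comparison.}
Let $\bar u$ be a supersolution on a region of $[0,t_1]\times\R^{d+2}$, $t_1<T_{\max}$, with $\bar u$ and $x\cdot\nabla\bar u$ bounded. If $u\le\bar u$ on the parabolic boundary, then $u\le\bar u$ in the region. The analogous statement holds for subsolutions. This is the maximum principle for the bounded function $f=u-\bar u$, which satisfies an inequality with bounded coefficients:
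\[
f_t-\Delta f-u\,x\cdot\nabla f\le\big(x\cdot\nabla\bar u+d(u+\bar u)\big)f .
\]

\noindent\textbf{(P3) Local boundedness} \cite[Chapter III, \S8]{LSU}.
Let $J\Subset J'$ be bounded intervals and $I=[(s-1)_+,s]$. Suppose that $g$ is continuous on $I\times J'$ and solves $g_s-g_{zz}=B_1g_z+B_0g+f$ in its interior, with $|B_0|,|B_1|\le M$. Then
\[
\sup_J|g(s)|\le C(J,J',M)\Big(\sup_I\|g\|_{L^2(J')}+\sup_{I\times J'}|f|+\mathbf 1_{s\le1}\sup_{J'}|g(0)|\Big).
\]

\noindent\textbf{(P4) Gradient estimate.}
Let $f$ be smooth on the closed cylinder $[(t_0-r_0^2)_+,t_0]\times\overline{B_{r_0}(x_0)}$, and let $f_t-\Delta f=F\cdot\nabla f+g$ there, with $|F|\le M/r_0$. Then
\[
|\nabla f(t_0,x_0)|\le C(M)\Big(r_0^{-1}\sup|f|+r_0\sup|g|+\mathbf 1_{t_0\le r_0^2}\sup_{B_{r_0}(x_0)}|\nabla f(0)|\Big).
\]
This is the interior $W^{2,1}_p$ estimate \cite[Chapter VII]{Lie} for $p>d+4$, followed by the Sobolev embedding. If the cylinder reaches $t=0$, one first subtracts the heat evolution of a cutoff of $f(0)$ and extends by zero to negative times.

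\begin{lemma}[Derivative bounds]\label{lem:derivatives}
Let $u$ solve \eqref{eq:u} on $[0,T)$ with $|u|\le K_0\varrho^{-2}$, where $\varrho=|x|+\lam(t)$ and $\lam$ is positive and nonincreasing. Let $n=0$, or let $n=m$ and $u_0$ be regular. Then, for every $k\ge0$, there is a constant $C_k$ independent of $(t,x)$ such that
\[
|\nabla^ku|\le C_kM_k,\qquad M_k=\varrho^{-2-k}\,\Theta^{(k-n)_+},\qquad \Theta=1+\varrho/\sqrt t .
\]
\end{lemma}

\begin{proof}
The case $k=0$ is the hypothesis. Assume the bound up to order $k$, and let $f$ be a derivative of $u$ of order $k$. Then $f_t-\Delta f=u\,x\cdot\nabla f+g$, where $|ux|\le K_0/\varrho$ and
\[
|g|\lesssim|x|\sum_{j=1}^kM_jM_{k+1-j}+\sum_{j=0}^kM_jM_{k-j}\lesssim M_{k+1}/\varrho .
\]
Apply (P4) at $(t_0,x_0)$, with $r_0=\varrho/2$ if $k<n$ and $r_0=\varrho/(2\Theta)$ if $k\ge n$, both evaluated at $(t_0,x_0)$. In either case $M_k/r_0=2M_{k+1}$ at that point.

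On the cylinder we have $\varrho\ge\varrho(t_0,x_0)/2$, and if $k\ge n$ also $t\ge3t_0/4$. Hence $M_k$ and $M_{k+1}$ are bounded there by constant multiples of their values at $(t_0,x_0)$. The initial term in (P4) occurs only if $k<n$, and then $|\nabla^{k+1}u_0|\lesssim\langle x\rangle^{-3-k}\lesssim M_{k+1}$. All three terms in (P4) are therefore $O(M_{k+1}(t_0,x_0))$.
\end{proof}

\end{document}
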